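\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\LL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[An elementary proof of global stability]
{An elementary proof of the global stability of the normal state
under a strong electric current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superconductivity, critical current, Ginzburg-Landau,
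Lyapunov function}

\begin{abstract}
Almog and Helffer proved that a sufficiently strong current drives
every solution of the time-dependent Ginzburg-Landau equations in a
planar wire to the normal state. The convergence is exponential, and
the $L^2$ norm of the order parameter is eventually monotone. We give
a short proof of this theorem that uses no elliptic or parabolic
regularity estimates. It rests on an explicit Lyapunov function,
Gronwall's inequality and a truncation, and it yields a lower
threshold and a better decay rate. We also give a short proof of
their resolvent criterion for global stability.
\end{abstract}
\maketitle

\section{Introduction}

A wire ceases to superconduct when the current fed into it is large
enough. The standard model for this effect is the time-dependent
Ginzburg-Landau system
\begin{subequations}\label{GL}
\begin{alignat}{2}
&\pa_t\psi+i\phi\psi=\nabla_A^2\psi+(1-|\psi|^2)\psi
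 &\quad&\text{in }\R_+\times\Omega,\label{GLa}\\
&\sigma(\pa_tA+\nabla\phi)+\kappa^2\curl^2A=\Im(\bar\psi\nabla_A\psi)
 &&\text{in }\R_+\times\Omega,\label{GLb}\\
&\psi=0,\qquad\sigma(\pa_tA+\nabla\phi)\cdot\n=hJ_r
 &&\text{on }\R_+\times\pa\Omega_c,\\
&\nabla_A\psi\cdot\n=0,\qquad(\pa_tA+\nabla\phi)\cdot\n=0
 &&\text{on }\R_+\times\pa\Omega_i,\\
&\frac1{|\pa\Omega|}\int_{\pa\Omega}\curl A\,ds=h\,h_r
 &&\text{on }\R_+,\\
&(\psi,A)|_{t=0}=(\psi_0,A_0)&&\text{in }\Omega.
\end{alignat}
\end{subequations}
The unknowns are the order parameter $\psi$ and the magnetic and
electric potentials $A$ and $\phi$. We write $\nabla_A=\nabla-iA$, and
$\n$ is the outward normal. The constants $\kappa$ and $\sigma$ are
positive, and $c=\kappa^2/\sigma$. The reference current
$J_r\in C^2(\overline{\pa\Omega_c})$, of zero mean, and the reference
field $h_r\in\R$ are fixed. The parameter $h>0$ sets their intensity.

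The geometry is that of \cite{AH}. The domain $\Omega\subset\R^2$ is
bounded by one closed curve, made of a non-empty conducting part
$\pa\Omega_c$ and an insulating part $\pa\Omega_i$. These consist of
$C^3$ arcs that are straight near their ends and meet at right angles.
The initial data lie in $H^1$, with $\|\psi_0\|_\infty\le1$. Put
\begin{gather*}
\V=\{u\in H^1(\Omega,\C):\ u|_{\pa\Omega_c}=0\},\\
\Hd=\{W\in H^1(\Omega,\R^2):\ \Div W=0,\ W\cdot\n|_{\pa\Omega}=0\}.
\end{gather*}
We work in the Coulomb gauge, so that $A\in\Hd$ and
$\int_\Omega\phi=0$. The normal state is the stationary solution
$(0,hA_n,h\phi_n)$, where $A_n\in\Hd$ and $\phi_n\in H^1(\Omega)$ do
not depend on $h$. Since $c\curl^2A_n+\nabla\phi_n=0$, the field
$B_n=\curl A_n$ is harmonic.

When there is no current, global stability of the normal state in a
strong field follows from the work of Giorgi and Phillips \cite{GP} on
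equilibria and that of Feireisl and Tak\'a\v c \cite{FT} on
convergence to equilibrium. The latter depends on the decrease of the
Ginzburg-Landau energy, which a current destroys. Linear stability
under a current was studied in \cite{Al,AHP1,AHP2}, among other works.
Global stability for the full system \eqref{GL} is due to Almog and
Helffer \cite{AH}. The sequel \cite{AHP3} concerns weaker currents,
and we know of no second proof of the theorem.

The argument of \cite[Section 3]{AH} has two stages. The $L^2$ decay
of $\psi$ and $A-hA_n$ is derived from a $2\times2$ system of
differential inequalities, whose two free parameters are optimized
separately in three regimes. The decay of $\phi-h\phi_n$ and the
monotonicity of $\|\psi\|_2$ are then deduced from an $L^\infty$ bound
on $A-hA_n$. That bound takes a long bootstrap through parabolic and
elliptic estimates in domains with corners.

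In this note the first stage is replaced by one explicit Lyapunov
function, and the $L^\infty$ bound is not needed at all. The electric
potential is controlled by Gronwall's inequality for the magnetic
energy. Monotonicity follows from the $L^2$ decay alone, by truncating
the order parameter.

The note is arranged as follows. Section \ref{s2} fixes the notion of
solution and derives the basic inequalities. Section \ref{s3} proves
the main theorem, which is stated in terms of
\[
\mu(h)=\inf_{u\in\V\setminus\{0\}}
 \frac{\|\nabla_{hA_n}u\|_2^2}{\|u\|_2^2},
\qquad
\lambda=\inf_{W\in\Hd\setminus\{0\}}
 \frac{\|\curl W\|_2^2}{\|W\|_2^2}>0,
\]
and of the increasing, unbounded function
\[
\Lambda(r)=(1+r)\Big(1+\frac1{\sigma(\lambda c-r)}\Big)^2,
\qquad 0\le r<\lambda c .
\]
As in \cite{AH}, the statement does not display dependence on the
fixed data $J_r$ and $h_r$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{AH}}]\label{main}
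Let $\kappa,\sigma>0$ and $\gamma=2/\lambda$, and suppose that
\begin{equation}\label{hyp}
\mu(h)>1+\frac{\gamma}{\kappa^2}+\frac{\gamma^2}{\kappa^4}.
\end{equation}
Define $\lambda_m\in(0,\lambda c)$ by $\Lambda(\lambda_m)=\mu(h)$.
Then every Coulomb gauge solution of \eqref{GL} has the following
properties, with $C=C(\Omega,\kappa,c,\|\psi_0\|_2,\|A_0\|_2,h)$.
\begin{enumerate}
\item[(i)] $\|\psi\|_2+\|A-hA_n\|_2\le Ce^{-\lambda_mt}$ for all
$t>0$.
\item[(ii)] $\|\phi-h\phi_n\|_{H^1}\le
C\max(1,t^{-1/2})\,e^{-\lambda_mt}$ for all $t>0$. The factor
$\max(1,t^{-1/2})$ can be omitted if $C$ is allowed to depend on the
$H^1$ norms of $\psi_0$ and $A_0$.
\item[(iii)] There is $t^*=t^*(\kappa,c,\|A_0\|_2,\Omega)$,
independent of $h$, such that $t\mapsto\|\psi(t)\|_2$ is
non-increasing on $[t^*,\infty)$.
\end{enumerate}
\end{theorem}

The rate $\lambda_m$ is well defined because the right-hand side of
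\eqref{hyp} exceeds $\Lambda(0)=(1+1/(\lambda\kappa^2))^2$. The value
of $\gamma$ in \cite[Theorem 3.1]{AH} is
$(\lambda c+2)\sqrt{2/(c\lambda^3)}\ge4/\lambda$, so our hypothesis is
weaker. Proposition \ref{large} recovers the explicit large $\kappa$
bounds of \cite{AH} on $\lambda_m$ and $t^*$, the former with better
constants.

\begin{remark}
In \cite[Theorem 1.1]{AH} the bound on $\|\phi-h\phi_n\|_2$ is printed
for all $t>0$, with no singular factor and with a constant depending
on the data only through their $L^2$ norms. It is proved there for
$t\ge t^*+1$ and large $\kappa$. The printed form fails as $t\to0$
(Remark \ref{zero}), which is why (ii) has two versions.
\end{remark}

Section \ref{s4} applies the same inequalities to the second stability
criterion of \cite{AH}. Let $\LL_h=-\nabla_{hA_n}^2+ih\phi_n$, with
form domain $\V$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{AH}}]\label{res}
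There is $C_1$, depending only on $\Omega$ and $c$, with the following
property. Let $\nu\ge0$, suppose that the spectrum of $\LL_h$ lies in
$\{\Re z>\nu\}$, and suppose that
\begin{equation}\label{rho}
\rho:=\sup_{s\in\R}\|(\LL_h-\nu-is)^{-1}\|
<1-\frac{(1+\nu)C_1}{\kappa^2}.
\end{equation}
Then every solution of \eqref{GL} satisfies
$\int_0^\infty e^{2\nu t}\|\psi\|_2^2\,dt<\infty$.
\end{theorem}

The condition on the spectrum is automatic for $\nu=0$, since
$\mu(h)>0$. For $\nu>0$ it is not stated in \cite{AH}, but it cannot
be dropped (Remark \ref{gap}). The linear estimates for large domains
in \cite[Section 6]{AH} play no part in either theorem, and we do not
treat them.

\section{Preliminaries}\label{s2}

We write $\langle f,g\rangle=\Re\int_\Omega f\cdot\bar g\,dx$, and
$\curl b=(\pa_2b,-\pa_1b)$ for a scalar function $b$.

\subsection{Standard inequalities}
Every $W\in\Hd$ equals $\curl\theta$ for some
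$\theta\in H^1_0(\Omega)$ \cite[Section I.3]{GR}. Poincar\'e's
inequality then gives
$\|W\|_2^2=\langle\curl W,\theta\rangle\le C\|\curl W\|_2\|W\|_2$, so
$\lambda>0$.

Let $u\in\V$ and $A\in H^1(\Omega,\R^2)$. The diamagnetic inequality
$|\nabla|u||\le|\nabla_Au|$ and the Sobolev-Poincar\'e inequality give
\begin{equation}\label{sob}
\|u\|_2+\|u\|_4\le S\,\|\nabla_Au\|_2,\qquad S=S(\Omega).
\end{equation}
For $L>0$ define the truncation $u^L=u\min(1,L/|u|)\in\V$. We have
$\nabla_Au^L=\nabla_Au$ a.e.\ on $\{|u|\le L\}$, and
$\nabla_Au^L=iLu|u|^{-3}\Im(\bar u\nabla_Au)$ a.e.\ on $\{|u|>L\}$.
Hence
\begin{equation}\label{trunc}
|u^L|\le L,\qquad|\nabla_Au^L|\le|\nabla_Au|,\qquad
|u-u^L|\le|u|^2/L.
\end{equation}

\subsection{Solutions}
We consider solutions for which
\[
\psi\in C([0,\infty);\V),\quad A\in C([0,\infty);\Hd),\quad
\pa_t\psi,\ \pa_tA,\ \nabla\phi\in L^2_{\rm loc}((0,\infty);L^2).
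\]
This class contains the solutions constructed in
\cite[Section 2.6]{AH}, and no further regularity is used. Set
\begin{gather*}
A_1=A-hA_n,\qquad\phi_1=\phi-h\phi_n,\qquad
j=\Im(\bar\psi\nabla_A\psi),\\
X(t)=\|\nabla_A\psi\|_2,\qquad Y(t)=\|A_1\|_2 .
\end{gather*}
Subtracting the equation of the normal state from \eqref{GLb} gives
\begin{equation}\label{A1}
\sigma\pa_tA_1+\kappa^2\curl^2A_1+\sigma\nabla\phi_1=j.
\end{equation}
By \eqref{GLa} and \eqref{A1}, both $\nabla_A^2\psi$ and $\curl^2A_1$
lie in $L^2_{\rm loc}((0,\infty);L^2)$.

The boundary conditions have their usual meaning. For $\psi$ they say
that
$\langle\nabla_A^2\psi,u\rangle=-\langle\nabla_A\psi,\nabla_Au\rangle$
for all $u\in\V$. For the potentials, the normal component of
\eqref{A1} says that $\curl A_1$ is constant along $\pa\Omega$, and
its boundary mean is zero. As in \cite{Ti} and \cite[Section 2.1]{AH},
these conditions are therefore imposed in the form
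$\curl A_1\in H^1_0(\Omega)$ for a.e.\ $t$.

\subsection{Basic estimates}
Up to constants, the following inequalities are also the starting
point of \cite{AH}.

\begin{lemma}
Every solution satisfies $|\psi|\le1$ and
\begin{align}
\tfrac12\tfrac{d}{dt}\|\psi\|_2^2+X^2&\le\|\psi\|_2^2,\label{b1}\\
\tfrac\sigma2\tfrac{d}{dt}Y^2+\kappa^2\|\curl A_1\|_2^2&\le XY,
\label{b2}\\
\|\phi_1\|_{H^1}&\le C(\Omega)X/\sigma.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Let $w=\psi-\psi^L$ with $L=1$. Pointwise, $w$ is a non-negative
multiple of $\psi$ that vanishes where $|\psi|\le1$. By \eqref{trunc},
$\langle\nabla_A\psi,\nabla_Aw\rangle\ge0$. Testing \eqref{GLa} with
$w$ therefore gives
$\frac12\frac d{dt}\|(|\psi|-1)_+\|_2^2=\langle\pa_t\psi,w\rangle\le0$.
Thus $|\psi|\le1$, and $\|j\|_2\le X$.

Testing \eqref{GLa} with $\psi$ gives \eqref{b1}. The fields $A_1$,
$\pa_tA_1$ and $\curl^2A_1$ are orthogonal to $\nabla H^1(\Omega)$.
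Hence testing \eqref{A1} with $A_1$ gives \eqref{b2}, and
$\sigma\nabla\phi_1$ is the orthogonal projection of $j$ onto
$\nabla H^1(\Omega)$. Since $\phi_1$ has mean zero, \eqref{b3}
follows. As $j\in C([0,\infty);L^2)$, we also obtain
$\phi_1\in C([0,\infty);H^1)$, so \eqref{b3} holds at every time.
\end{proof}

\section{Exponential decay and asymptotic contraction}\label{s3}

The first three subsections prove the three parts of Theorem
\ref{main}.

\subsection{A Lyapunov function}

\begin{lemma}\label{lyap}
Let $0<r<\lambda c$ satisfy $\Lambda(r)\le\mu(h)$, and put
$k=\sigma(\lambda c-r)$. Then
\[
E(t)=(1+k)\|\psi\|_2^2+2k\sigma\|A_1\|_2^2
\]
satisfies $E(t)\le E(0)e^{-2rt}$.
\end{lemma}

\begin{proof}
Since $\nabla_{hA_n}\psi=\nabla_A\psi+iA_1\psi$ and $|\psi|\le1$,
\[
(1+r)\Big(1+\frac1k\Big)^2\|\psi\|_2^2\le\mu(h)\|\psi\|_2^2
\le(X+Y)^2\le\Big(1+\frac1k\Big)(X^2+kY^2).
\]
Inserting this in \eqref{b1}, we get
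\[
\Big(\frac12\frac d{dt}+r\Big)\|\psi\|_2^2
\le(1+r)\|\psi\|_2^2-X^2\le\frac{k^2Y^2-X^2}{1+k}.
\]
Since $\|\curl A_1\|_2^2\ge\lambda Y^2$ and
$\lambda\kappa^2-\sigma r=k$, inequality \eqref{b2} gives
\[
\sigma\Big(\frac12\frac d{dt}+r\Big)Y^2
\le XY-kY^2\le\frac{X^2-k^2Y^2}{2k}.
\]
Multiply these inequalities by $1+k$ and $2k$ respectively, and add.
The right-hand sides cancel, leaving $E'+2rE\le0$.
\end{proof}

The choice $r=\lambda_m$ proves Theorem \ref{main}(i).

\subsection{Decay of the electric potential}
By \eqref{b3} it suffices to estimate
\[
G(t)=X^2+\kappa^2\|\curl A_1\|_2^2 .
\]
We combine the classical energy identity (cf.\ \cite{Du} and
\cite[Appendix D]{AH}) with the averaging argument of the uniform
Gronwall lemma \cite[Chapter III]{Te}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We first justify differentiating $G$. Let a tilde denote evaluation at
time $t+\tau$. Then
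\[
\tilde X^2-X^2=
-\big\langle\nabla_{\tilde A}^2\tilde\psi+\nabla_A^2\psi,\,
 \tilde\psi-\psi\big\rangle
-\big\langle\Im\big(\bar\psi\,\nabla_{\tilde A}\tilde\psi
 +\overline{\tilde\psi}\,\nabla_A\psi\big),\,\tilde A-A\big\rangle,
\]
and the increment of $\|\curl A_1\|_2^2$ is
$\langle\curl^2(\tilde A_1+A_1),\tilde A-A\rangle$. Divide by $\tau$
and let $\tau\to0$. As $|\psi|\le1$, both entries of each product
converge in $L^2_{\rm loc}((0,\infty);L^2)$. So both terms of $G$ are
locally absolutely continuous, and
\[
\tfrac12G'=-\langle\nabla_A^2\psi,\pa_t\psi\rangle
+\langle\kappa^2\curl^2A_1-j,\pa_tA_1\rangle .
\]

Put $f=(1-|\psi|^2-i\phi)\psi$. By \eqref{GLa} and \eqref{A1},
\[
\tfrac12G'=\langle f-\pa_t\psi,\pa_t\psi\rangle
-\sigma\|\pa_tA_1\|_2^2\le\tfrac14\|f\|_2^2 .
\]
By \eqref{sob} and \eqref{b3},
$\|f\|_2\le\|\psi\|_2+h\|\phi_n\|_4\|\psi\|_4+\|\phi_1\|_2\le CX$.
Thus $G'\le CG$, and
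\begin{equation}\label{gron}
G(t)\le e^{C}G(s)\qquad\text{for }0\le s\le t\le s+1 .
\end{equation}

Now let $\tau=\min(1,t)$. Integrate first \eqref{b1} and then
\eqref{b2} over $(t-\tau,t)$. By part (i), this gives
$\int_{t-\tau}^tG(s)\,ds\le Ce^{-2\lambda_mt}$. Averaging \eqref{gron}
over $s\in(t-\tau,t)$, we obtain
$G(t)\le C\tau^{-1}e^{-2\lambda_mt}$, which is the first assertion.
For the second, use \eqref{gron} with $s=0$ when $t\le1$.
\end{proof}

\begin{remark}\label{zero}
Near $t=0$ the $L^2$ norms of the data do not control $\|\phi_1\|_2$.
Fix $A_0$ and a non-zero $\chi\in C_c^\infty(\Omega,[0,1])$, and take
$\psi_0=\chi e^{iNx_1}$. Then $j(0)=\chi^2(Ne_1-A_0)$. With
$\zeta=\pa_1(\chi^2)$ we find
\[
\sigma\langle\phi_1(0),\Delta\zeta\rangle
=-\langle j(0),\nabla\zeta\rangle=N\|\zeta\|_2^2+O(1).
\]
Hence $\lim_{t\to0}\|\phi_1(t)\|_2$ is unbounded as $N\to\infty$,
although $\|\psi_0\|_2$ does not change.
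\end{remark}

\subsection{Eventual monotonicity}
By \eqref{b1}, $\|\psi\|_2$ can increase only when
$\|\nabla_A\psi\|_2<\|\psi\|_2$. The next lemma, in which time plays
no role, shows that this keeps $A$ away from $hA_n$ in $L^2$.
Truncation is a classical way of handling $L^2$ vector potentials
\cite{LS}, and \eqref{comm} below is the identity behind the usual
lower bound for magnetic Laplacians \cite{AHS}.

\begin{lemma}\label{static}
Let $\mu(h)\ge m>1$, $A\in H^1(\Omega,\R^2)$ and $A_1=A-hA_n$. Suppose
that $\|\nabla_Au\|_2<\|u\|_2$ for some $u\in\V$. Then
\begin{enumerate}
\item[(a)] $\|A_1\|_2\ge\epsilon$, where
$\epsilon=\epsilon(m,\Omega)>0$;
\item[(b)] $\|A_1\|_2\ge\epsilon'(1+h\|A_n\|_2)$, where
$\epsilon'=\epsilon'(m,\Omega,A_n)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $\|u\|_2=1$. Define $L$ by $1-S^2/L=m^{-1/4}$, and let
$v=u^L$. By \eqref{sob} and \eqref{trunc},
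\[
|v|\le L,\qquad\|\nabla_Av\|_2\le1,\qquad m^{-1/4}\le\|v\|_2\le1 .
\]
Therefore $m^{1/4}\le\|\nabla_{hA_n}v\|_2\le1+L\|A_1\|_2$, which
proves (a).

(b) If $B_n\equiv0$, then $A_n=0$ and (b) is the same as (a).
Otherwise the harmonic function $B_n$ is non-zero a.e. We can then fix
a real $\eta\in C_c^\infty(\Omega\cap\{B_n\ne0\})$ with
$L^2\|1-\eta\|_1\le\frac12m^{-1/2}$, and put $\chi=\eta/B_n$. With
$(D_1,D_2)=\nabla_A$ we have
\begin{equation}\label{comm}
|v|^2\curl A=2\Im(\overline{D_1v}\,D_2v)-\curl\Im(\bar v\nabla_Av).
\end{equation}
For smooth $v$ and $A$ this follows from $[D_1,D_2]=-i\curl A$. By
density it holds in the sense of distributions for $v,A\in H^1$.
Testing \eqref{comm} with $\chi$ gives
$|\int\chi|v|^2\curl A|\le C$. An integration by parts gives
\[
\Big|\int_\Omega\chi|v|^2\curl A_1\Big|
\le\|\nabla(\chi|v|^2)\|_2\|A_1\|_2\le C\|A_1\|_2 .
\]
Both constants depend only on $\chi$ and $L$. Consequently
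\[
\frac h{2\sqrt m}\le h\int_\Omega\eta|v|^2
=\int_\Omega\chi|v|^2(\curl A-\curl A_1)\le C(1+\|A_1\|_2).
\]
Together with (a), this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $m$ be the right-hand side of \eqref{hyp}, and define $r>0$ by
$\Lambda(r)=m$. Since $\|\psi_0\|_2^2\le|\Omega|$, Lemma \ref{lyap}
gives
\[
Y(t)\le C(1+Y(0))e^{-rt}\le C(1+\|A_0\|_2)(1+h\|A_n\|_2)e^{-rt},
\]
where $r$ and $C$ depend only on $\Omega$, $\kappa$ and $c$. Choose
$t^*\ge0$ with $C(1+\|A_0\|_2)e^{-rt^*}<\epsilon'$. For $t\ge t^*$,
Lemma \ref{static}(b) forces $X(t)\ge\|\psi(t)\|_2$, and the claim
follows from \eqref{b1}.
\end{proof}

This completes the proof of Theorem \ref{main}. Part (b) of Lemma
\ref{static} serves only to make $t^*$ independent of $h$. Part (a)
alone gives a time that depends on $\Omega$, $\kappa$, $c$ and
$\|A_0-hA_n\|_2$, as does the one in \cite[Section 3.5]{AH}.

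\subsection{The large $\kappa$ limit}
The following lemma needs no assumption on $h$. Its first case is
essentially the estimate of \cite[Section 3.3]{AH}. The second is used
only in Section \ref{s4}.

\begin{lemma}\label{absorb}
Let $K=|\Omega|(1/\lambda+c/2)$. Both $y=\lambda\|A_1\|_2^2$ and
$y=\|\curl A_1\|_2^2$ satisfy
$y(t)\le y(0)e^{-\lambda ct}+K\kappa^{-4}$.
\end{lemma}

\begin{proof}
In both cases $y'+\lambda cy\le c\kappa^{-4}X^2$. In the first, this
follows from \eqref{b2} and Young's inequality. In the second, test
\eqref{A1} with $\curl^2A_1$ to get
$\sigma y'+\kappa^2\|\curl^2A_1\|_2^2\le\kappa^{-2}X^2$. Here
$\|\curl^2A_1\|_2^2\ge\lambda y$, because
$y=\langle\curl^2A_1,A_1\rangle\le\|\curl^2A_1\|_2\sqrt{y/\lambda}$.

Now set $z=y+\kappa^{-4}(\frac c2\|\psi\|_2^2-K)$. By \eqref{b1} and
$\|\psi\|_2^2\le|\Omega|$ we have $z'+\lambda cz\le0$ and
$z(0)\le y(0)$. The lemma follows.
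\end{proof}

\begin{proposition}\label{large}
Suppose that $\mu=\mu(h)>1$, and put
\[
\ell=\min(\mu-1,\lambda c),\qquad\delta=|\mu-1-\lambda c|,\qquad
D=2c\sqrt{\mu(1+\ell)} .
\]
There is $\kappa_0$, depending only on $\Omega$, $c$ and $\mu$, such
that for $\kappa\ge\kappa_0$ condition \eqref{hyp} holds and
\begin{equation}\label{rate}
\lambda_m\ge\ell-\min\Big(\frac{\sqrt D}{\kappa},
\frac{D}{\delta\kappa^2}\Big),
\end{equation}
where $D/0=\infty$. Moreover, if $M>0$ and $\|A_0-hA_n\|_2\le M$, then
$\|\psi\|_2$ is non-increasing for
$t\ge\max\big(0,\frac2{\lambda c}\ln(\kappa^2M)\big)$.
\end{proposition}

\begin{proof}
Let $r=\lambda_m$. The equation $\Lambda(r)=\mu$ implies $r<\ell$ and
\[
(\ell-r)(\ell-r+\delta)=(\mu-1-r)(\lambda c-r)
=\frac{\sqrt{1+r}\,(\sqrt\mu+\sqrt{1+r})}{\sigma}
\le\frac D{\kappa^2}.
\]
This gives \eqref{rate}. For the stated times, Lemma \ref{absorb}
gives $Y^2\le(1+K/\lambda)\kappa^{-4}$, which is less than
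$\epsilon(\mu,\Omega)^2$ for large $\kappa$. Now apply Lemma
\ref{static}(a) and \eqref{b1}.
\end{proof}

The corresponding leading corrections in \cite[Theorem 3.1]{AH} are
$2D/(\delta\kappa^2)$ for $\delta>0$ and $(4/3)^{1/4}\sqrt D/\kappa$
for $\delta=0$. Thus \eqref{rate} implies all three cases of that
theorem.

\section{Stability from a resolvent bound}\label{s4}

We keep the strategy of \cite[Section 4]{AH}, namely Plancherel's
theorem in time (see also \cite{HS}). Measuring the error terms in the
dual of $\V$ removes the need for an $L^\infty$ bound on $A_1$. We use
two standard facts.

First, $\|W\|_4\le C(\Omega)\|\curl W\|_2$ for $W\in\Hd$. This follows
by writing $W=\curl\theta$ and using the estimate
$\|\theta\|_{H^2}\le C\|\Delta\theta\|_2$ for
$\theta\in H^2\cap H^1_0$ \cite{Gr}. Second, an operator defined by a
continuous coercive form is the negative of the generator of an
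analytic semigroup, and the growth bound of such a semigroup equals
the spectral bound of its generator \cite[Corollary IV.3.12]{EN}. By
\eqref{sob} this applies to $\LL_h$, with $\V$ normed by
$\|u\|_\V=\|\nabla_{hA_n}u\|_2$.

\begin{proof}[Proof of Theorem \ref{res}]
\emph{Step 1: the resolvent on $\V'$.} Let $\Re z=\nu$, $f\in L^2$ and
$v=(\LL_h^*-\bar z)^{-1}f$. Since $\rho<1$,
\[
\|v\|_\V^2=\nu\|v\|_2^2+\langle f,v\rangle\le(1+\nu)\|f\|_2^2 .
\]
By duality, $\|(\LL_h-z)^{-1}\|_{\V'\to L^2}\le\sqrt{1+\nu}$.

\emph{Step 2: the error term.} Write \eqref{GLa} as
$\pa_t\psi+\LL_h\psi=(1-|\psi|^2)\psi+g$ in $\V'$, where
\[
\langle g,v\rangle=\langle iA_1\psi,\nabla_{hA_n}v\rangle
+\langle\nabla_A\psi,iA_1v\rangle-\langle i\phi_1\psi,v\rangle .
\]
By \eqref{sob}, $\|g\|_{\V'}\le2S\|A_1\|_4X+S\|\phi_1\|_2$. Lemma
\ref{absorb} and \eqref{b3} then give $C_1=C_1(\Omega,c)$ and a time
$t_0>0$, depending on the solution, such that
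\begin{equation}\label{g}
\|g\|_{\V'}\le C_1\kappa^{-2}X\qquad\text{for }t\ge t_0 .
\end{equation}

\emph{Step 3: Plancherel's theorem.} Let $T>t_0+1$, and let $C_0$
denote constants independent of $T$. Put
\[
P^2=\int_{t_0}^Te^{2\nu t}\|\psi\|_2^2\,dt,\qquad
Q^2=\int_{t_0}^Te^{2\nu t}X^2\,dt .
\]
Multiplying \eqref{b1} by $e^{2\nu t}$ and integrating gives
$Q\le\sqrt{1+\nu}\,P+C_0$.

Let $\eta(t)=\min(1,(t-t_0)_+)$. Define $w=\eta\psi$ for $t\le T$, and
$w=e^{-(t-T)\LL_h}\psi(T)$ for $t>T$. By \eqref{rho} and the spectral
hypothesis, the spectrum of $\LL_h$ lies in $\{\Re z\ge\nu+1\}$, so
$e^{\nu t}\|w\|_2$ decays exponentially. Since
$\|w\|_\V^2=-\frac12\frac d{dt}\|w\|_2^2$ for $t>T$, it follows that
$e^{\nu t}w\in L^2(\R;\V)$. Furthermore,
\[
(\pa_t+\LL_h-\nu)(e^{\nu t}w)=e^{\nu t}\,\mathbf 1_{[t_0,T]}
\big(\eta(1-|\psi|^2)\psi+\eta g+\eta'\psi\big).
\]
Take the Fourier transform in $t$. Estimate the first and third terms
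by \eqref{rho}, and the second by Step 1 and \eqref{g}. This yields
\[
P\le\|e^{\nu t}w\|_{L^2(\R;L^2)}+C_0
\le\rho P+\sqrt{1+\nu}\,\frac{C_1}{\kappa^2}\,Q+C_0
\le\Big(\rho+\frac{(1+\nu)C_1}{\kappa^2}\Big)P+C_0 .
\]
By \eqref{rho}, $P$ stays bounded as $T\to\infty$.
\end{proof}

\begin{remark}\label{gap}
To see that the spectral hypothesis is needed, take $\Omega=(0,1)^2$
with $\pa\Omega_c$ the two horizontal sides, and $J_r=0$, $h_r=0$.
Then $\LL_h=-\Delta$ has lowest eigenvalues $\pi^2$ and $2\pi^2$. For
$\nu=3\pi^2/2$ we get $\rho=2/\pi^2$, so \eqref{rho} holds for large
$\kappa$. The solution with $A_0=0$ and $\psi_0=\sin\pi x_2$ has
$A\equiv0$, $\phi\equiv0$ and, by comparison,
$\psi\ge e^{-\pi^2t}\psi_0$. Hence
$\int_0^\infty e^{2\nu t}\|\psi\|_2^2\,dt=\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} {\sc Y.~Almog}, {\em The stability of the normal state of
superconductors in the presence of electric currents}, SIAM J. Math.
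Anal., 40 (2008), pp.~824--850.

\bibitem{AH} {\sc Y.~Almog and B.~Helffer}, {\em Global stability of
the normal state of superconductors in the presence of a strong
electric current}, Comm. Math. Phys., 330 (2014), pp.~1021--1094.
Numbering refers to arXiv:1310.1626.

\bibitem{AHP1} {\sc Y.~Almog, B.~Helffer, and X.-B.~Pan}, {\em
Superconductivity near the normal state under the action of electric
currents and induced magnetic fields in $\R^2$}, Comm. Math. Phys.,
300 (2010), pp.~147--184.

\bibitem{AHP2} {\sc Y.~Almog, B.~Helffer, and X.-B.~Pan}, {\em
Superconductivity near the normal state in a half-plane under the
action of a perpendicular electric current and an induced magnetic
field}, Trans. Amer. Math. Soc., 365 (2013), pp.~1183--1217.

\bibitem{AHP3} {\sc Y.~Almog, B.~Helffer, and X.-B.~Pan}, {\em Mixed
normal-superconducting states in the presence of strong electric
currents}, Arch. Ration. Mech. Anal., 223 (2017), pp.~419--462.

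\bibitem{AHS} {\sc J.~Avron, I.~Herbst, and B.~Simon}, {\em
Schr\"odinger operators with magnetic fields. I. General
interactions}, Duke Math. J., 45 (1978), pp.~847--883.

\bibitem{Du} {\sc Q.~Du}, {\em Global existence and uniqueness of
solutions of the time-dependent Ginzburg-Landau model for
superconductivity}, Appl. Anal., 53 (1994), pp.~1--17.

\bibitem{EN} {\sc K.-J.~Engel and R.~Nagel}, {\em One-Parameter
Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{FT} {\sc E.~Feireisl and P.~Tak\'a\v c}, {\em Long-time
stabilization of solutions to the Ginzburg-Landau equations of
superconductivity}, Monatsh. Math., 133 (2001), pp.~197--221.

\bibitem{GP} {\sc T.~Giorgi and D.~Phillips}, {\em The breakdown of
superconductivity due to strong fields for the Ginzburg-Landau model},
SIAM J. Math. Anal., 30 (1999), pp.~341--359.

\bibitem{GR} {\sc V.~Girault and P.-A.~Raviart}, {\em Finite Element
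Methods for Navier-Stokes Equations}, Springer, 1986.

\bibitem{Gr} {\sc P.~Grisvard}, {\em Elliptic Problems in Nonsmooth
Domains}, Pitman, 1985.

\bibitem{HS} {\sc B.~Helffer and J.~Sj\"ostrand}, {\em From resolvent
bounds to semigroup bounds}, arXiv:1001.4171 (2010).

\bibitem{LS} {\sc H.~Leinfelder and C.~G.~Simader}, {\em Schr\"odinger
operators with singular magnetic vector potentials}, Math. Z., 176
(1981), pp.~1--19.

\bibitem{Te} {\sc R.~Temam}, {\em Infinite-Dimensional Dynamical
Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Ti} {\sc I.~Tice}, {\em Ginzburg-Landau vortex dynamics
driven by an applied boundary current}, Comm. Pure Appl. Math., 63
(2010), pp.~1622--1676.

\end{thebibliography}
\end{document}
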